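\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
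\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{Koszul algebras and depth over symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Feigin, Kucharski and Reineke proved that the quadratic algebra of a symmetric quiver is Koszul over $\mathbb Q$. We extend their theorem to an exact formula for all \emph{local} algebras, a class that contains the algebras of quivers and the arc algebras of all standard graded commutative algebras. In any characteristic and in each multidegree, the first nonzero Tor group has homological degree equal to the depth of the dual component over multisymmetric polynomials. Thus a local algebra is Koszul if and only if these modules are free. In characteristic zero, we deduce Koszulness for quivers with arbitrary multiplicity spaces at the vertices, extend positivity of Donaldson--Thomas invariants to supercommutative Koszul local algebras, and show that the arc algebra of a Koszul algebra need not be Koszul.
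\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a symmetric quiver $Q$ with $m_{i,j}$ arrows from $i$ to $j$, Dotsenko, Feigin and Reineke \cite{DFR} attached a supercommutative algebra $\cA_Q$. It is generated by the coefficients of power series $e_i(z)$, and its relations say that $e_i(z)e_j(w)$ vanishes to order $m_{i,j}$ at $z=w$. Its Koszul dual Lie superalgebra computes the motivic Donaldson--Thomas (DT) invariants of $Q$. It was shown in \cite{DFR} that $\cA_Q$ is always numerically Koszul, and that it is Koszul for certain quivers. Dotsenko, Feigin, Kucharski and Reineke \cite{DFKR} then proved that $\cA_Q$ is Koszul over $\mathbb Q$ for every symmetric quiver. They lift linking and unlinking of quivers to the algebras, and so reduce the problem to quivers with one vertex.

The algebras $\cA_Q$ belong to a much larger family, in which one allows several series at each vertex and relations of any degree among the series and their derivatives at a common point. Koszulness can fail in this family. The purpose of this paper is to determine exactly when it holds and, when it fails, by how much.\\[1ex]
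We work with \emph{local algebras} (Definition \ref{def:local}). For such an algebra $A$, each dual component $A_\bd^\vee$ is a module over the ring $\Lambda_\bd$ of multisymmetric polynomials, and these modules factorize over disjoint configurations of points. Our main result, Theorem \ref{th:depth}, is the formula
\[
\min\{p\colon \Tor^A_p(\Bbbk,\Bbbk)_\bd\ne0\}=\depth_{\Lambda_\bd}A_\bd^\vee .
\]
It holds in every characteristic, and $A$ is not assumed to be quadratic or commutative. In particular, \emph{a local algebra is Koszul if and only if all the modules $A_\bd^\vee$ are free}. For $\cA_Q$ these modules are free of rank one. The theorem of \cite{DFKR} therefore follows, over every field and without linking or unlinking. The proof of the formula occupies Sections \ref{sec:local} and \ref{sec:depth}.\\[1ex]
The remaining sections give applications in characteristic zero. In Theorem \ref{th:mult}, we place a vector space $V_i$ at each vertex and prove Koszulness for \emph{all} quadratic local relations stable under $\prod_i GL(V_i)$. The algebras $\cA_Q$ are the case $\dim V_i=1$. In Theorem \ref{th:level}, we find the first nonzero Tor group in each weight for the relation $e(z)^N=0$. Theorem \ref{th:DT} extends Efimov's positivity theorem \cite{Ef} to supercommutative Koszul local algebras. When $Q$ is the double of a simple graph, $\cA_Q$ is the arc algebra of a quadratic monomial algebra, so one may ask whether the arc algebra of every Koszul algebra is Koszul. The answer is no. Theorem \ref{th:ineq} derives a numerical obstruction from the ``only if'' part of our criterion, and the coordinate ring of four general points in the projective plane violates it. We do not classify the algebras whose arc algebra is Koszul.\\[1ex]
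Several ideas come from earlier work. The description of dual components by symmetric polynomials is due to Feigin and Stoyanovsky \cite{FS}. Freeness over symmetric polynomials has been studied for reduced arc rings in \cite{DF,DFMM}. Our axioms are a coherent form of the factorization of Beilinson and Drinfeld \cite{BD}, close to the locality of \cite{MYZ}. Koszul duality and bar complexes are related to factorization, for $D$-modules and perverse sheaves, in \cite{FG,KS}. The local cohomology step in our proof refines the acyclicity lemma of Peskine and Szpiro \cite{PS}, and it resembles the comparison of syzygies with exactness of the Atiyah--Bredon sequence in \cite{AFP}.

\section{Recollections}\label{sec:rec}

Throughout, $\Bbbk$ is an algebraically closed field and $I$ is a finite set. We write $\alpha_i$ for the basis vectors of $L_+=\bZ_{\ge0}^I$, and call $|\bd|=\sum_i\bd_i$ the \emph{weight} of $\bd\in L_+$. Unadorned tensor products are over $\Bbbk$.

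\subsection{Graded algebras and the Koszul property}

By an algebra we mean an associative algebra $A=\bigoplus_{\bd\in L_+}A_\bd$ with $A_0=\Bbbk$, equipped with a second grading by $\bZ$, called \emph{energy}. On each $A_\bd$ the energy is bounded below and has finite-dimensional components $A_\bd^k$. We put $\ch A_\bd=\sum_k\dim(A_\bd^k)q^k$. The graded dual $C_\bd=A_\bd^\vee$ has $(A_\bd^k)^*$ in degree $k$, and the product of $A$ dualizes to maps $\Delta_{\ba,\bb}\colon C_{\ba+\bb}\to C_\ba\otimes C_\bb$.

For $\bd\neq0$, the \emph{cobar complex} $K_\bd$ has the terms
\[
K_\bd^p=\bigoplus_{\substack{\bd^1+\dots+\bd^p=\bd\\ \bd^j\ne0}}C_{\bd^1}\otimes\dots\otimes C_{\bd^p},\qquad 1\le p\le|\bd|.
\]
Its differential is the alternating sum of the reduced coproducts of the factors. The space $H^p(K_\bd)$ is the graded dual of $\Tor_p^A(\Bbbk,\Bbbk)_\bd$. We set
\[
\tau_A(\bd)=\min\{p\colon H^p(K_\bd)\ne0\},
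\]
with $\min\varnothing=\infty$. The algebra $A$ is \emph{Koszul} if $\tau_A(\bd)\ge|\bd|$ for all $\bd\ne0$; see \cite{PP}. For supercommutative algebras in characteristic zero, this is equivalent to the definition by minimal models used in \cite{DFKR}.

\subsection{Multisymmetric polynomials}

Let
\[
\Lambda_\bd=\Bbbk[z_{i,r}\colon i\in I,\ 1\le r\le\bd_i]^{\Sigma_\bd},\qquad \Sigma_\bd=\prod_i\Sigma_{\bd_i},\qquad \deg z_{i,r}=1 .
\]
This is a polynomial ring in $|\bd|$ variables. The closed points of $\Spec\Lambda_\bd$ are configurations of points on the line, $\bd_i$ of them of colour $i$. For $\bd\ne0$, the configurations concentrated at one point form an irreducible curve $D_\bd$. Its ideal $\fp_\bd$ has height $|\bd|-1$, and the translations $z_{i,r}\mapsto z_{i,r}+c$ act transitively on its closed points.

The ring $\Lambda_\ba\otimes\Lambda_\bb$ is free of finite rank over $\Lambda_{\ba+\bb}$. Denoting the variables of the second factor by $w_{j,s}$, we put
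\[
\Res_{\ba,\bb}=\prod_{i,j\in I}\prod_{r,s}(z_{i,r}-w_{j,s}),\qquad \Lambda_{\ba,\bb}=(\Lambda_\ba\otimes\Lambda_\bb)[\Res_{\ba,\bb}^{-1}].
\]
The maps $\Spec\Lambda_{\ba,\bb}\to\Spec\Lambda_\bd$, for $\bd=\ba+\bb$ with $\ba,\bb\ne0$, are flat, and their images cover the complement of $D_\bd$. We need the following standard fact.

\begin{lem}\label{lem:split}
If $\bd=\ba+\bb=\bd^1+\dots+\bd^p$, then
\[
\Lambda_{\ba,\bb}\otimes_{\Lambda_\bd}\bigotimes_{j=1}^p\Lambda_{\bd^j}\cong\prod_\omega\Lambda_\omega,\qquad
\Lambda_\omega=\Bigl(\bigotimes_{j=1}^p\Lambda_{\ba^j}\otimes\Lambda_{\bb^j}\Bigr)[\Res_{\ba,\bb}^{-1}].
\]
The product is over all sequences $\omega=((\ba^1,\bb^1),\dots,(\ba^p,\bb^p))$ with $\ba^j+\bb^j=\bd^j$ and $\sum_j\ba^j=\ba$.
\end{lem}

\begin{proof}
A point of the left side with values in a ring $R$ is a family of equalities $f_ig_i=\prod_jh_{i,j}$ of monic polynomials in $R[t]$, of degrees $\ba_i$, $\bb_i$, $\bd_i^j$, with $\prod_i f_i$ and $\prod_i g_i$ comaximal. By the Chinese remainder theorem, $R[t]/(h_{i,j})$ is the direct sum of a part killed by $f_i$ and a part killed by $g_i$. Both parts are finitely generated projective $R$-modules. After splitting $\Spec R$ into open and closed subsets, we may assume that they have constant rank. The characteristic polynomials of $t$ on the two parts give a factorization $h_{i,j}=f_{i,j}g_{i,j}$. Since $R[t]/(f_ig_i)$ has a filtration with quotients $R[t]/(h_{i,j})$, we have $\prod_jf_{i,j}=f_i$ and $\prod_jg_{i,j}=g_i$. This is a point of some $\Spec\Lambda_\omega$, and multiplication of polynomials gives the inverse construction.
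\end{proof}

\subsection{Depth}

For a finitely generated graded $\Lambda_\bd$-module $M$ we have $\depth M=|\bd|-\pd M$, with the conventions $\pd0=-\infty$ and $\depth 0=\infty$. We call $M$ \emph{translation invariant} if for each $c\in\Bbbk$ there is a linear bijection $T_c\colon M\to M$ with $T_c(fv)=f(z+c)T_c(v)$. The support of a nonzero graded module contains the origin, so the support of a nonzero graded translation invariant module contains $D_\bd$.

\begin{lem}\label{lem:depth}
Let $M\ne0$ be a finitely generated graded $\Lambda_\bd$-module, where $\bd\ne0$, and let $\fp=\fp_\bd$.
\begin{enumerate}
\item The local cohomology $H^i_\fp(M)$ vanishes for $i<|\bd|-1-\pd M$.
\item If $M$ is translation invariant, then $\pd M_\fq=\pd M$ for all primes $\fq\supset\fp$, and $H^i_\fp(M)\ne0$ for $i=|\bd|-1-\pd M$.
\end{enumerate}
\end{lem}

\begin{proof}
The least $i$ with $H^i_\fp(M)\ne0$ is the grade of $\fp$ on $M$. By \cite[Prop.~1.2.10]{BH} and the Auslander--Buchsbaum formula, it equals the minimum of $\operatorname{ht}\fq-\pd M_\fq$ over the primes $\fq\supset\fp$. This proves (1). In case (2), the nonzero graded module $\Ext^{\pd M}(M,\Lambda_\bd)$ is translation invariant, so its support contains $D_\bd$. Hence $\pd M_\fq=\pd M$ for all $\fq\supset\fp$, and the minimum is attained at $\fq=\fp$.
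\end{proof}

\subsection{Functional realization and the algebras of quivers}\label{sec:func}

Let $V_i$, $i\in I$, be finite-dimensional vector spaces, with $V_i$ of parity $\epsilon_i\in\bZ/2$. Let $S$ be the free supercommutative algebra generated by the coefficients of series $v(z)=\sum_{k\ge0}v_kz^k$ that depend linearly on $v\in V_i$. The generator $v_k$ has multidegree $\alpha_i$, energy $k$ and parity $\epsilon_i$. In characteristic two, ``supercommutative'' means commutative.

Evaluating linear functions on products of the series identifies $P_\bd=S_\bd^\vee$ with the space of $\Sigma_\bd$-invariants in
\[
E_\bd=\bigotimes_i(V_i^*)^{\otimes\bd_i}\otimes\Bbbk[z_{i,r}].
\]
Here a transposition of colour $i$ exchanges two tensor factors and the corresponding variables, and multiplies by $(-1)^{\epsilon_i}$. Up to a sign depending only on $\ba$ and $\bb$, the coproduct is the inclusion $P_{\ba+\bb}\subset P_\ba\otimes P_\bb$.

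Let $Q$ be a symmetric quiver with vertex set $I$. Take $V_i=\Bbbk e_i$ and $\epsilon_i=m_{i,i}\bmod 2$. The algebra $\cA_Q$ is the quotient of $S$ by the relations
\[
e_i(z)e_j(w)\equiv0\pmod{(z-w)^{m_{i,j}}},
\]
that is, $\sum_{k+l=n}\binom lp e_{i,k}e_{j,l}=0$ for $n\ge0$ and $0\le p<m_{i,j}$. Fix an order on $I$, and let
\[
F_\bd=\prod_i\prod_{r<s}(z_{i,r}-z_{i,s})^{m_{i,i}}\prod_{i<j}\prod_{r,s}(z_{i,r}-z_{j,s})^{m_{i,j}}.
\]
An element of $P_\bd$ annihilates the ideal of relations exactly when it is divisible by $F_\bd$. Since $F_\bd\in P_\bd$, the quotient is then symmetric. Thus, as in \cite{DFR}, and in any characteristic,
\begin{equation}\label{eq:AQ}
\cA_{Q,\bd}^\vee=F_\bd\Lambda_\bd .
\end{equation}

\section{Locality and factorization}\label{sec:local}

\subsection{Local algebras}

\begin{dfn}\label{def:local}
A \emph{local algebra} is an algebra $A$ together with a structure of a finitely generated graded $\Lambda_\bd$-module on each $C_\bd=A_\bd^\vee$, subject to the following conditions.
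\begin{enumerate}
\item[(L1)] Each $\Delta_{\ba,\bb}$ is $\Lambda_{\ba+\bb}$-linear.
\item[(L2)] The induced maps $\Lambda_{\ba,\bb}\otimes_{\Lambda_{\ba+\bb}}C_{\ba+\bb}\to(C_\ba\otimes C_\bb)[\Res_{\ba,\bb}^{-1}]$ are isomorphisms.
\item[(L3)] For each $c\in\Bbbk$, the coalgebra $C$ has an automorphism $T_c$ that preserves every $C_\bd$ and satisfies $T_c(fv)=f(z+c)T_c(v)$.
\end{enumerate}
\end{dfn}

The word ``local'' is used as in the theory of vertex algebras. For a local algebra, $K_\bd$ is a complex of finitely generated graded $\Lambda_\bd$-modules, and its cohomology modules are translation invariant. The next result shows that relations imposed at a single point define a local algebra.

\begin{prop}\label{prop:pres}
For each $\be\ne0$, let $N_\be\subset P_\be$ be a graded $\Lambda_\be$-submodule, stable under translations, such that $P_\be/N_\be$ is supported on $D_\be$. Then the quotient $A$ of $S$ by the ideal generated by all the annihilators $N_\be^\perp\subset S_\be$ is local.
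\end{prop}

\begin{proof}
The space $C_\bd$ is the kernel of the map
\[
\psi_\bd\colon P_\bd\to\bigoplus_{0\ne\be\le\bd}(P_\be/N_\be)\otimes P_{\bd-\be}
\]
induced by the coproduct. This map is $\Lambda_\bd$-linear and commutes with translations, so only (L2) needs a proof. Let $\bd=\ba+\bb$.

We first treat $S$ itself. Apply Lemma \ref{lem:split} to the decomposition of $\bd$ into basis vectors. It splits $\Lambda_{\ba,\bb}\otimes_{\Lambda_\bd}E_\bd$ into summands that $\Sigma_\bd$ permutes transitively. One of them is $E_\bd[\Res_{\ba,\bb}^{-1}]$, and its stabilizer is $\Sigma_\ba\times\Sigma_\bb$. Invariants commute with flat base change, so (L2) holds for $S$.

Now apply $\Lambda_{\ba,\bb}\otimes_{\Lambda_\bd}-$ to $\psi_\bd$. By Lemma \ref{lem:split}, the summand of the target indexed by $\be$ splits according to the decompositions $\be=\be'+\be''$ with $\be'\le\ba$ and $\be''\le\bb$. If $\be'$ and $\be''$ are both nonzero, the corresponding piece vanishes, because $\Res_{\be',\be''}$ is invertible on it and vanishes over $D_\be$. By (L2) for $S$, the pieces with $\be''=0$ and $\be'=0$ are the localizations of
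\[
(P_\be/N_\be)\otimes P_{\ba-\be}\otimes P_\bb\qquad\text{and}\qquad P_\ba\otimes(P_\be/N_\be)\otimes P_{\bb-\be}.
\]
Up to signs, $\psi_\bd$ thus becomes the localization of $(\psi_\ba\otimes1,1\otimes\psi_\bb)$. The kernel of this map is $(C_\ba\otimes C_\bb)[\Res_{\ba,\bb}^{-1}]$, and flatness completes the proof.
\end{proof}

The algebras $\cA_Q$ are of this form. So is the \emph{arc algebra} $J_\infty B$ of any $L_+$-graded quotient $B$ of the free supercommutative algebra on $\bigoplus_iV_i$. It is the quotient of $S$ by the coefficients of the series $f(v(z))$, where $f$ runs over the homogeneous relations of $B$. Here $N_\be$ consists of the elements of $P_\be$ whose restriction to the line $z_{i,r}=z$ annihilates the relations of multidegree $\be$.

\subsection{The factorization theorem}

We now show that the factorization property (L2) passes to the cobar complex.

\begin{thm}\label{th:fact}
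Let $A$ be a local algebra, and let $\bd=\ba+\bb$ with $\ba,\bb\ne0$. There is a $\Lambda_{\ba,\bb}$-linear quasi-isomorphism
\[
(K_\ba\otimes K_\bb)[\Res_{\ba,\bb}^{-1}]\longrightarrow\Lambda_{\ba,\bb}\otimes_{\Lambda_\bd}K_\bd .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:split}, the right side is the direct sum of the modules
\[
K_\omega=\Lambda_\omega\otimes_{\bigotimes_j\Lambda_{\bd^j}}\bigotimes_jC_{\bd^j},\qquad \bd^j=\ba^j+\bb^j .
\]
Here $\omega$ runs over the words in nonzero letters $(\ba^j,\bb^j)$ whose sum is $(\ba,\bb)$. By (L1), the differential maps $K_\omega$ to the sum of the $K_{\omega'}$ for which $\omega'$ is obtained by splitting one letter of $\omega$ into two.

Call a letter \emph{pure} if one of its entries is zero, and \emph{mixed} otherwise. Call a word \emph{sorted} if it consists of letters of the form $(\ba',0)$ followed by letters of the form $(0,\bb')$. The sorted words span a subcomplex, which is $(K_\ba\otimes K_\bb)[\Res_{\ba,\bb}^{-1}]$. We show that its inclusion is a quasi-isomorphism.

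Let $\nu(\omega)$ be the number of nonzero vectors among all the $\ba^j$ and $\bb^j$, and let $\iota(\omega)=\sum_{j<j'}|\ba^j|\,|\bb^{j'}|$. Splitting a letter decreases neither number, so $\nu+\iota$ defines a finite filtration of the complex. A splitting preserves $\nu$ only if it separates the two entries of a mixed letter, and one of the two ways to do this increases $\iota$. The associated graded differential therefore involves only the splittings
\begin{equation}\label{eq:split}
(\ba^j,\bb^j)\longmapsto(0,\bb^j),(\ba^j,0)
\end{equation}
of mixed letters. For such a splitting we have $\Lambda_{\omega'}=\Lambda_\omega$. Up to sign, the map $K_\omega\to K_{\omega'}$ is a base change of the map (L2) for $\Delta_{\bb^j,\ba^j}$, tensored with the other factors. It is therefore an isomorphism.

Applying \eqref{eq:split} to all the mixed letters of a word gives a word $\upsilon$ in pure letters. The associated graded complex is the direct sum of subcomplexes indexed by these words $\upsilon$. The summand of $\upsilon$ is spanned by the words obtained from $\upsilon$ by merging some of its adjacent pairs of the form $(0,\bb'),(\ba',0)$; distinct pairs of this form do not overlap. If $\upsilon$ is sorted, there are no such pairs, and the summand is $K_\upsilon$. Otherwise, fix one such pair. The differential gives an isomorphism from the part where this pair is merged to the part where it is not. So the summand is the cone of an isomorphism, and is acyclic. The inclusion is thus a quasi-isomorphism on associated graded complexes, which proves the theorem.
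\end{proof}

\section{The depth formula}\label{sec:depth}

Fix a local algebra $A$. For $\bd\ne0$, put
\[
p(\bd)=\pd_{\Lambda_\bd}C_\bd,\qquad \rho(\bd)=|\bd|-\tau_A(\bd).
\]
Both functions take values in $\bZ_{\ge0}\cup\{-\infty\}$.

\begin{lem}\label{lem:super}
For $\ba,\bb\ne0$, we have $p(\ba+\bb)\ge p(\ba)+p(\bb)$ and $\rho(\ba+\bb)\ge\rho(\ba)+\rho(\bb)$.
\end{lem}

\begin{proof}
In each inequality we may assume that the right side is finite. Let $x$ be the point of $\Spec\Lambda_{\ba,\bb}$ at which all $z_{i,r}=0$ and all $w_{j,s}=1$. By Lemma \ref{lem:depth}(2) and the K\"unneth formula for Tor with the residue field, $C_\ba\otimes C_\bb$ has projective dimension $p(\ba)+p(\bb)$ at $x$. By (L2), its localization is a flat base change of $C_{\ba+\bb}$. Flat base change does not increase projective dimension, so the first inequality follows.

Let $i=\tau_A(\ba)$ and $j=\tau_A(\bb)$. The supports of $H^i(K_\ba)$ and $H^j(K_\bb)$ contain $D_\ba$ and $D_\bb$, so the support of their tensor product contains $x$. By Theorem \ref{th:fact}, $H^{i+j}(K_{\ba+\bb})\ne0$. This is the second inequality.
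\end{proof}

We can now prove the main result.

\begin{thm}\label{th:depth}
For every local algebra $A$ and every $\bd\ne0$,
\[
\min\{p\colon\Tor^A_p(\Bbbk,\Bbbk)_\bd\ne0\}=\depth_{\Lambda_\bd}A_\bd^\vee .
\]
In particular, $A$ is Koszul if and only if $A_\bd^\vee$ is a free $\Lambda_\bd$-module for every $\bd$.
\end{thm}

\begin{proof}
We prove that $\rho(\bd)=p(\bd)$ by induction on $n=|\bd|$. Let $\phi$ be the maximum of $p(\ba)+p(\bb)$ over the decompositions $\bd=\ba+\bb$ with $\ba,\bb\ne0$; if $n=1$, put $\phi=-\infty$. By induction, $\phi$ is also the maximum of $\rho(\ba)+\rho(\bb)$. Lemma \ref{lem:super} gives
\begin{equation}\label{eq:lower}
p(\bd)\ge\phi,\qquad\rho(\bd)\ge\phi .
\end{equation}
Write $\fp=\fp_\bd$ and $\kappa=n-1-\phi$. We claim that
\begin{equation}\label{eq:iso}
H^i(K_\bd)\cong H^{i-1}_\fp(C_\bd)\qquad\text{for all } i\le\kappa .
\end{equation}
We obtain this by computing the local hypercohomology $\mathbb H^i_\fp(K_\bd)$ in two ways.

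First, Theorem \ref{th:fact} shows that $\Lambda_{\ba,\bb}\otimes_{\Lambda_\bd}H^i(K_\bd)$ vanishes for $i<\tau_A(\ba)+\tau_A(\bb)$, and this bound is at least $n-\phi=\kappa+1$. So for $i\le\kappa$, the module $H^i(K_\bd)$ is supported on $D_\bd$. It is then equal to its own $H^0_\fp$ and has no higher local cohomology. The spectral sequence $H^s_\fp(H^i(K_\bd))\Rightarrow\mathbb H_\fp^{s+i}(K_\bd)$ gives
\[
\mathbb H^i_\fp(K_\bd)\cong H^i(K_\bd)\qquad\text{for } i\le\kappa .
\]

Second, consider a summand $C_{\bd^1}\otimes\dots\otimes C_{\bd^j}$ of $K^j_\bd$ with $j\ge2$. It has a free resolution over $\bigotimes_l\Lambda_{\bd^l}$ of length $\sum_lp(\bd^l)$, and this length is at most $\phi$ by Lemma \ref{lem:super}. The same resolution is free over $\Lambda_\bd$. By Lemma \ref{lem:depth}(1), $H^s_\fp(K_\bd^j)=0$ for $s<\kappa$ and $j\ge2$. Hence the subcomplex $K_\bd^{\ge2}$ satisfies $\mathbb H^i_\fp(K_\bd^{\ge2})=0$ for $i\le\kappa+1$. The quotient $K_\bd/K_\bd^{\ge2}$ is $C_\bd$ placed in degree one, so the long exact sequence gives
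\[
\mathbb H^i_\fp(K_\bd)\cong H^{i-1}_\fp(C_\bd)\qquad\text{for } i\le\kappa .
\]
This proves \eqref{eq:iso}.

By Lemma \ref{lem:depth}, the least $i$ with $H^{i-1}_\fp(C_\bd)\ne0$ is $n-p(\bd)$. If $p(\bd)>\phi$, this number is at most $\kappa$, and \eqref{eq:iso} gives $\tau_A(\bd)=n-p(\bd)$. If $p(\bd)=\phi$, then \eqref{eq:iso} shows that $H^i(K_\bd)=0$ for all $i\le\kappa$. Thus $\rho(\bd)\le\phi$, and equality holds by \eqref{eq:lower}. In both cases $\rho(\bd)=p(\bd)$.

Finally, $A$ is Koszul exactly when $\rho(\bd)\le0$ for all $\bd\ne0$, and a finitely generated graded module is free exactly when its projective dimension is at most zero.
\end{proof}

Any local algebra $A$ can be \emph{twisted} by a symmetric quiver $Q$ with vertex set $I$. Put $\zeta_{\ba,\bb}=F_{\ba+\bb}/(F_\ba F_\bb)\in\Lambda_\ba\otimes\Lambda_\bb$. Replace $\Delta_{\ba,\bb}$ by $\zeta_{\ba,\bb}\Delta_{\ba,\bb}$, and raise the energy on $C_\bd$ by $\deg F_\bd$. The new coproduct is coassociative. Since $\zeta_{\ba,\bb}$ is invariant under translations and invertible in $\Lambda_{\ba,\bb}$, it defines a local algebra $A^Q$. Up to signs, $\cA_Q$ is the twist of a polynomial algebra.

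\begin{cor}\label{cor:quiver}
Let $Q$ be a symmetric quiver.
\begin{enumerate}
\item The algebra $\cA_Q$ is Koszul over every field.
\item For every local algebra $A$, we have $\tau_{A^Q}=\tau_A$. In particular, $A^Q$ is Koszul if and only if $A$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Tor commutes with extension of the ground field, so (1) follows from \eqref{eq:AQ} and Theorem \ref{th:depth}. For (2), the twist changes the modules $C_\bd$ only by a shift of grading.
\end{proof}

\begin{rem}
Neither (L2) nor (L3) can be omitted from Theorem \ref{th:depth}. The modules $C_n=\Lambda_n$ with zero reduced coproduct are free and satisfy (L1) and (L3), but the dual algebra is not generated in weight one. The Koszul algebra $\Bbbk[e_0,e_1,\dots]/(e_0^2)$ satisfies (L1) and (L2), by the proof of Proposition \ref{prop:pres}, but its module $C_2$ is the ideal of the origin in $\Lambda_2$, which is not free.
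\end{rem}

\section{Multiplicity spaces and relations of higher degree}\label{sec:appl}

From now on, $\Bbbk$ has characteristic zero.

\subsection{Quivers with multiplicity spaces}

Let $V_i$ and $\epsilon_i$ be arbitrary, as in Section \ref{sec:func}. Choose nonnegative integers $m_{i,j}=m_{j,i}$ for $i\ne j$, and $m_i^+,m_i^-$ for $i\in I$. Consider the relations
\begin{equation}\label{eq:mult}
\begin{aligned}
u(z)v(w)&\equiv0\pmod{(z-w)^{m_{i,j}}}, &&u\in V_i,\ v\in V_j,\ i\ne j,\\
u(z)v(w)\pm v(z)u(w)&\equiv0\pmod{(z-w)^{m_i^\pm}}, &&u,v\in V_i .
\end{aligned}
\end{equation}
These are all the systems of quadratic relations in Proposition \ref{prop:pres} that are stable under $\prod_iGL(V_i)$. Indeed, the multiplicity space of each of $V_i^*\otimes V_j^*$, $S^2V_i^*$ and $\bigwedge^2V_i^*$ in $P_\be$, for $|\be|=2$, is a free $\Lambda_\be$-module of rank one. Its nonzero graded submodules stable under translations are generated by powers of $z-w$.

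The algebras $\cA_Q$ are the case $\dim V_i=1$. Another example has one even space $V$, with $m^+=0$ and $m^-=3$; its relations say that all the Wronskians $u'(z)v(z)-u(z)v'(z)$ vanish.

Let $s_{r,t}$ denote the transposition of the variables $z_r$ and $z_t$. The ring of \emph{quasi-invariants} is
\[
\cQ_{n,\mu}=\{g\in\Bbbk[z_1,\dots,z_n]\colon (z_r-z_t)^{2\mu+1}\text{ divides }(1-s_{r,t})g\text{ for all }r<t\}.
\]
We use the following theorem, conjectured by Feigin and Veselov \cite{FV}.

\begin{thm}[Etingof--Ginzburg \cite{EG}]\label{th:EG}
For all $n\ge1$ and $\mu\ge0$, the ring $\cQ_{n,\mu}$ is a free $\Lambda_n$-module.
\end{thm}

\begin{thm}\label{th:mult}
For all $V_i$, $\epsilon_i$, $m_{i,j}$ and $m_i^\pm$, the quotient of $S$ by the relations \eqref{eq:mult} is Koszul.
\end{thm}

\begin{proof}
Exchanging $z$ and $w$ multiplies $u(z)v(w)\pm v(z)u(w)$ by $\pm(-1)^{\epsilon_i}$. So, after increasing $m_i^\pm$ by one where necessary, we may assume that $m_i^+\equiv\epsilon_i$ and $m_i^-\equiv\epsilon_i+1$ modulo $2$. Put $m_{i,i}=\min(m_i^+,m_i^-)$ and $2\mu_i+1=|m_i^+-m_i^-|$, and define $F_\bd$ as before.

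For two positions $r,t$ of colour $i$, let $\sigma_{r,t}$ be the operator on $E_\bd$ that exchanges the corresponding tensor factors and leaves the variables alone. The module $C_\bd$ consists of those $f\in P_\bd$ that are divisible by all $(z_{i,r}-z_{j,t})^{m_{i,j}}$ with $i\ne j$, and for which $(1\pm\sigma_{r,t})f$ is divisible by $(z_{i,r}-z_{i,t})^{m_i^\pm}$. Every such $f$ has the form $F_\bd g$, where
\[
\sigma_{r,t}s_{r,t}\,g=\eta_ig,\qquad \eta_i=(-1)^{\epsilon_i+m_{i,i}}.
\]
We have $\eta_i=1$ if $m_i^+<m_i^-$, and $\eta_i=-1$ otherwise. In both cases, the only condition left on $g$ is that
\[
(1-\eta_i\sigma_{r,t})g=(1-s_{r,t})g
\]
be divisible by $(z_{i,r}-z_{i,t})^{2\mu_i+1}$. Thus $C_\bd$ is isomorphic to the isotypic component of a one-dimensional character of $\Sigma_\bd$ in
\[
\bigotimes_i(V_i^*)^{\otimes\bd_i}\otimes\cQ_{\bd_i,\mu_i}.
\]
By Theorem \ref{th:EG}, this is a graded direct summand of a free $\Lambda_\bd$-module, so it is free. Now apply Theorem \ref{th:depth}.
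\end{proof}

For one even space $V$ of dimension $n$, with $m^+=0$ and $m^-=2\mu+1$, the ring $\cQ_{n,\mu}$ is a weight space of $GL(V)$ in $C_n$. So, given Theorem \ref{th:depth}, Theorem \ref{th:mult} is in fact equivalent to Theorem \ref{th:EG}.

\subsection{The algebras of Feigin and Stoyanovsky}

Let $N\ge2$, and let $A=J_\infty(\Bbbk[e]/(e^N))$ be the commutative algebra with the relation $e(z)^N=0$, studied in \cite{FS}. For $N=2$ it is the algebra of the two-loop quiver. Let $\mathcal I_{n,N}\subset\Bbbk[z_1,\dots,z_n]$ be the ideal of the locus where some $N$ coordinates coincide. The resolution of this ideal conjectured in \cite{BGS} and constructed in \cite{BNS} shows that its projective dimension is $(N-2)\lfloor n/N\rfloor$.

\begin{thm}\label{th:level}
For $A=J_\infty(\Bbbk[e]/(e^N))$, and for each of its twists, the least $p$ with $\Tor^A_p(\Bbbk,\Bbbk)_n\ne0$ is $n-(N-2)\lfloor n/N\rfloor$.
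\end{thm}

\begin{proof}
The module $C_n=\mathcal I_{n,N}^{\Sigma_n}$ is a direct summand of $\mathcal I_{n,N}$ over $\Lambda_n$, so $\pd C_n\le(N-2)\lfloor n/N\rfloor$. The module $C_N$ is the ideal of the smooth curve $D_N$ in an $N$-dimensional affine space, so $\pd C_N=N-2$. Since $\pd C_1=0$, Lemma \ref{lem:super} gives the opposite inequality. Theorem \ref{th:depth} and Corollary \ref{cor:quiver} complete the proof.
\end{proof}

\section{Positivity and arc algebras}\label{sec:arc}

\subsection{Donaldson--Thomas invariants}

Let $\Exp f=\exp\sum_{k\ge1}f(x^k,q^k)/k$ be the plethystic exponential. For $A=\cA_Q$, the series in the next theorem is the motivic generating series of $Q$ up to a change of variables, and the theorem becomes the positivity of DT invariants proved in \cite{Ef}. The idea of deducing positivity from a free action of a polynomial ring on a Lie superalgebra is taken from \cite{DFR,DM}.

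\begin{thm}\label{th:DT}
Let $A$ be a supercommutative Koszul local algebra in which $A_\bd$ has parity $\epsilon\cdot\bd=\sum_i\epsilon_i\bd_i$. Then there are Laurent polynomials $\Omega_\bd\in\bZ_{\ge0}[q^{\pm1}]$ such that
\[
\sum_\bd(-1)^{\epsilon\cdot\bd}\ch(A_\bd)x^\bd=\Exp\Bigl(\frac1{1-q}\sum_{\bd\ne0}(-1)^{\epsilon\cdot\bd+|\bd|-1}\Omega_\bd(q)x^\bd\Bigr).
\]
\end{thm}

\begin{proof}
With the usual suspension signs, the Koszul dual algebra $A^!=\Bbbk\oplus\bigoplus_{\bd\ne0}H^{|\bd|}(K_\bd)$ is the enveloping algebra of a Lie superalgebra $\fg$ generated by the spaces $C_{\alpha_i}$, and $\fg_\bd$ has parity $\epsilon\cdot\bd+|\bd|$ \cite{PP}. Taking Euler characteristics of the cobar complexes and using the Poincar\'e--Birkhoff--Witt theorem, we obtain the formula with $\Omega_\bd=(1-q)\ch\fg_\bd$. It suffices to show that $\fg_\bd$ is free of finite rank over $\Bbbk[t]$, where $t=\sum z_{i,r}\in\Lambda_\bd$.

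Let $n=|\bd|$. The space $\fg_\bd$ is the sum of the images of the left-normed bracket maps
\[
\theta\colon C_{\alpha_{i_1}}\otimes\dots\otimes C_{\alpha_{i_n}}\to A^!_\bd .
\]
These maps are $\Lambda_\bd$-linear and commute with translations. Write $z_1,\dots,z_n$ for the variables acting on the $n$ factors.

Suppose first that $n=2$. Up to sign, $\theta(u)$ is the class of $u+\sigma u$, where $\sigma$ is the signed flip. By (L2) there is an $N$ such that every $u\in C_{\alpha_i}\otimes C_{\alpha_j}$ divisible by $(z_1-z_2)^N$ has the form $\Delta_{\alpha_i,\alpha_j}(y)$ if $i\ne j$, and the form $\Delta_{\alpha_i,\alpha_i}(y)+z_1\Delta_{\alpha_i,\alpha_i}(y')$ if $i=j$. Since $C$ is cocommutative, $u+\sigma u$ is then the reduced coproduct of $y$, or of $2y+(z_1+z_2)y'$. Hence $\theta(u)=0$.

For general $n$ we argue as in Dong's lemma. Bracketing with the $s$-th argument is a derivation, so $\theta$ is a sum over $j<s$ of terms containing the bracket of the $j$-th and $s$-th arguments. Therefore $\theta$ kills all multiples of $\prod_{j<s}(z_j-z_s)^N$, for each $2\le s\le n$. The common zeros of these polynomials form the line $z_1=\dots=z_n$. So $\fg_\bd$ is a finitely generated $\Lambda_\bd$-module supported on $D_\bd$, and hence it is finitely generated over $\Bbbk[t]$. Its torsion submodule is stable under the translations $t\mapsto t+nc$, and is therefore zero.
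\end{proof}

\subsection{An obstruction for arc algebras}

Let $B=S(V)/(R)$ be a commutative quadratic algebra, with $\dim V=r\ge1$ and $R\subset S^2V$ of dimension $c$. Let $\beta$ be the dimension of the space $\ker(R\otimes V\to S^3V)$ of linear syzygies. Let $\pi$ be the dimension of the space of cubic forms whose first partial derivatives all lie in $R$.

\begin{thm}\label{th:ineq}
If $J_\infty B$ is Koszul, then
\begin{equation}\label{eq:ineq}
r^4-r^2+72\,r\,(c+\beta+\pi)\ge144\,c^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $A=J_\infty B$, graded by the weight alone. We first compute three of the polynomials of Theorem \ref{th:DT}. We have $C_1=V^*[z]$ and $P_2/C_2=R^*[z]$, so $\Omega_1=r$ and $\Omega_2=c$. Comparing coefficients of $x^3$ shows that $\Omega_3/(1-q)$ is the character of the cokernel of $\psi_3\colon P_3\to R^*[z]\otimes V^*[w]$. This map is the $\Sigma_3$-invariant part of the restriction map
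\[
(V^*)^{\otimes3}\otimes\Bbbk[z_1,z_2,z_3]\to\bigoplus_{k=1}^3W_k^*\otimes\Bbbk[z_1,z_2,z_3]/(z_i-z_j).
\]
Here $\{i,j,k\}=\{1,2,3\}$, and $W_k\subset V^{\otimes3}$ has $R$ in the positions $i,j$ and $V$ in the position $k$.

Restricting to the plane $z_1+z_2+z_3=0$ removes the factor $1/(1-q)$. In this plane the three lines $z_i=z_j$ are spanned by vectors $\gamma_k$ that are permuted by $\Sigma_3$ and have sum zero. The dual of the cokernel in degree $s$ consists of the $\Sigma_3$-invariant triples $(u_1,u_2,u_3)$ with $u_k\in W_k$ and $\sum_ku_k\otimes\gamma_k^s=0$. For $s=0$, these are the linear syzygies. For $s=1$, the condition is $u_1=u_2=u_3\in W_1\cap W_2\cap W_3$, and this intersection is the space of cubic forms defining $\pi$. For $s\ge2$, the powers $\gamma_k^s$ are linearly independent. Thus $\Omega_3=\beta+\pi q$.

Now we use the ``only if'' part of Theorem \ref{th:depth}. Each $C_n$ is free, so
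\[
h_n(q)=(1-q)(1-q^2)\cdots(1-q^n)\ch A_n
\]
is a polynomial with nonnegative coefficients. If $h_n(1)>0$, the second derivative $v_n$ of $\log h_n(e^s)$ at $s=0$ is the variance of a probability distribution, so $v_n\ge0$. We compute $v_n$ for large $n$. By Theorem \ref{th:DT},
\[
\sum_n\ch(A_n)x^n=\exp\sum_{m\ge1}\frac{\ell_m(q)}{1-q}x^m,\qquad
\ell_m(q)=\sum_{jk=m}\frac{(-1)^{j-1}\Omega_j(q^k)}{k(1+q+\dots+q^{k-1})}.
\]
All $\ell_m$ are regular at $q=1$, and
\[
\ell_1=r,\qquad \ell_2(1)=\frac r4-c,\qquad \ell_3(1)=\frac r9+\beta+\pi .
\]
Put $\varepsilon=1-q$, substitute $x=\varepsilon y$, and compare coefficients of $y^n$. With the notation $n^{\underline k}=n(n-1)\cdots(n-k+1)$, we get
\[
\frac{h_n(q)}{r^n}=\prod_{j=1}^n\frac{1+q+\dots+q^{j-1}}j\cdot
\Bigl(1+\varepsilon\,\frac{\ell_2\,n^{\underline2}}{r^2}+\varepsilon^2\Bigl(\frac{\ell_3\,n^{\underline3}}{r^3}+\frac{\ell_2^2\,n^{\underline4}}{2r^4}\Bigr)+O(\varepsilon^3)\Bigr).
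\]
In particular, $h_n(1)=r^n$. The product over $j$ contributes $\sum_{j\le n}(j^2-1)/12$ to $v_n$. Since $\varepsilon=-s+O(s^2)$ and $n^{\underline4}-(n^{\underline2})^2=-4n^3+O(n^2)$, we find
\[
v_n=\Bigl(\frac1{36}+\frac{2\ell_3(1)}{r^3}-\frac{4\ell_2(1)^2}{r^4}\Bigr)n^3+O(n^2).
\]
The coefficient of $n^3$ must be nonnegative. Multiplying it by $36r^4$ gives \eqref{eq:ineq}.
\end{proof}

Equality holds in \eqref{eq:ineq} for $\Bbbk[e]$ and for $\Bbbk[e]/(e^2)$. The inequality also shows that the equivariance assumption in Theorem \ref{th:mult} cannot be dropped.

\begin{cor}
The algebra $B=\Bbbk[u,v,w]/(u^2-v^2,\ v^2-w^2)$ is a reduced complete intersection with a quadratic Gr\"obner basis, and hence is Koszul. Its arc algebra is a quadratic local algebra that is not Koszul.
\end{cor}

\begin{proof}
The two quadrics meet transversally in the four points $(1:\pm1:\pm1)$, and their lexicographic leading terms $u^2$ and $v^2$ are coprime. This proves the first assertion and gives $r=3$, $c=2$, $\beta=0$. A cubic form whose partial derivatives have no mixed terms is a linear combination of $u^3,v^3,w^3$. None of $u^2,v^2,w^2$ lies in $R$, so $\pi=0$. The left side of \eqref{eq:ineq} is $504$ and the right side is $576$.
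\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} C.~Allday, M.~Franz, V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014), 6567--6589.

\bibitem{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem{BGS} C.~Berkesch Zamaere, S.~Griffeth, S.~V.~Sam, \emph{Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal}, Comm. Math. Phys. 330 (2014), 415--434.

\bibitem{BNS} C.~Bowman, E.~Norton, J.~Simental, \emph{On BGG resolutions of unitary modules for quiver Hecke and Cherednik algebras}, Selecta Math. (N.S.) 28 (2022).

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{DFKR} V.~Dotsenko, E.~Feigin, P.~Kucharski, M.~Reineke, \emph{Categorification of quiver diagonalization and Koszul algebras}, Publ. Res. Inst. Math. Sci. 62 (2026), 379--396.

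\bibitem{DFR} V.~Dotsenko, E.~Feigin, M.~Reineke, \emph{Koszul algebras and Donaldson--Thomas invariants}, Lett. Math. Phys. 112 (2022), Paper No.~106.

\bibitem{DM} V.~Dotsenko, S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem{DF} I.~Dumanski, E.~Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, arXiv:1912.07988.

\bibitem{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi, I.~Makhlin, \emph{On reduced arc spaces of toric varieties}, arXiv:2208.10432.

\bibitem{Ef} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012), 1133--1146.

\bibitem{EG} P.~Etingof, V.~Ginzburg, \emph{On $m$-quasi-invariants of a Coxeter group}, Mosc. Math. J. 2 (2002), 555--566.

\bibitem{FS} B.~L.~Feigin, A.~V.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

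\bibitem{FV} M.~Feigin, A.~P.~Veselov, \emph{Quasi-invariants of Coxeter groups and $m$-harmonic polynomials}, Int. Math. Res. Not. 2002, 521--545.

\bibitem{FG} J.~Francis, D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. (N.S.) 18 (2012), 27--87.

\bibitem{KS} M.~Kapranov, V.~Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020).

\bibitem{MYZ} I.~Mirkovi\'c, Y.~Yang, G.~Zhao, \emph{Loop Grassmannians of quivers and affine quantum groups}, arXiv:1810.10095.

\bibitem{PS} C.~Peskine, L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. 42 (1973), 47--119.

\bibitem{PP} A.~Polishchuk, L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
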